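\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ocJ}{\overline{\mathcal J}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Embeddings of the intermediate Jacobian fibration]{Projective embeddings of the compactified intermediate Jacobian fibration of a cubic fourfold}
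\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth cubic fourfold, and let $\ocJ\to(\bP^5)^\vee$ be the compactification of its intermediate Jacobian fibration defined by the relative theta divisor $\Theta$. For general $X$, this is the hyper-K\"ahler tenfold of Laza, Sacc\`a and Voisin. Let $L$ be the pull-back of a hyperplane. We prove that $a\Theta+bL$ is very ample exactly when $b>3a$ and $a\ge3$, unless $X$ has an Eckardt point, in which case $a\geq 3$ must be replaced by $a\ge4$. We also determine which of these divisors are base point free, and we show that the bundles of theta functions of order two and three are explicit homogeneous bundles, independent of $X$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X\subset\bP^5$ be a smooth complex cubic fourfold and let $B=(\bP^5)^\vee$. The intermediate Jacobians of the smooth hyperplane sections of $X$ form a Lagrangian fibration. It has a natural proper extension $\pi:\cJ_{U_1}\to U_1$ over the open set $j:U_1\hookrightarrow B$ of sections with at most one node, and it carries a canonical relative theta divisor $\Theta$. Put
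$$E_k=j_*\pi_*\cO(k\Theta),\qquad \ocJ=\Proj\bigoplus_{k\ge0}E_k.$$
Laza, Sacc\`a and Voisin \cite{LSV} proved that for general $X$ the variety $\ocJ$ is a projective hyper-K\"ahler manifold of type OG10. The generality assumption was made explicit by Dutta and Marquand \cite{DM}, and Bottini \cite{Bo} found a modular interpretation. Sacc\`a \cite{Sa} constructed hyper-K\"ahler compactifications for every smooth $X$. It follows from her theorem that $\ocJ$ is always projective and has a small hyper-K\"ahler resolution (Proposition \ref{model}).

In \cite{LSV}, the projective structure comes from an unspecified large multiple of $\Theta$. On an abelian variety $3\Theta$ is very ample, by the theorem of Lefschetz, and an elliptic $K3$ surface with a section has a Weierstrass model in a fixed $\bP^2$-bundle over $\bP^1$. One would like to have the same statements for $\ocJ$. There are Lefschetz type theorems, with larger bounds in general, for compactified Jacobians of integral curves \cite{Es} and for stable quasiabelian varieties \cite{AN}. They do not apply to the singular fibers of $\ocJ$.

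We make the main theorem of \cite{LSV} effective, with optimal bounds and for every smooth cubic fourfold. Let $L=\pi^*\cO_B(1)$. Recall that an \emph{Eckardt point} of $X$ is the vertex of a hyperplane section which is a cone. A general $X$ has no such point.

\begin{mainthm}(Cf. Corollary \ref{bundles}, Theorem \ref{fiber} and Section \ref{global}.)
Let $X$ be any smooth cubic fourfold, and let $a\ge1$ and $b$ be integers.
\begin{itemize}
\item[(i)] The divisor $a\Theta+bL$ on $\ocJ$ is base point free if and only if $a\ge2$ and $b\ge3a$.
\item[(ii)] If $X$ has no Eckardt point, it is very ample if and only if $a\ge3$ and $b>3a$.
\item[(iii)] If $X$ has an Eckardt point, it is very ample if and only if $a\ge4$ and $b>3a$.
\item[(iv)] There are isomorphisms
\begin{align*}
E_2&\cong\cO_B\oplus\Sym^2\Omega_B\oplus(\Sym^2T_B)(-6)\oplus\cO_B(-6),\\
E_3&\cong E_2\oplus\Sym^3\Omega_B\oplus\mathbb S_{2,2}\Omega_B\oplus(\Omega_B\otimes\Sym^2T_B)_0(-6)\oplus\bigoplus_{i=0}^3(\Sym^iT_B)(-9),
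\end{align*}
where $\mathbb S_{2,2}$ is the Schur functor and the subscript $0$ denotes the traceless part.
\end{itemize}
\end{mainthm}

Thus all the tenfolds of \cite{LSV} lie in one homogeneous $\bP^{242}$-bundle over $B$. For very general $X$, the Picard group is generated by $\Theta$ and $L$, and the nef cone was determined in \cite{Sa}. In that case (ii) lists all the very ample divisors. The smallest is $3\Theta+10L$, which embeds $\ocJ$ in $\bP^{80729}$.

The proof has three steps.

\subsection*{The theta divisor}
Section \ref{family} assembles the fibers of all the varieties $\ocJ$ into a flat family over the space of cubic threefolds with isolated singularities. In Section \ref{theta} we construct a birational model of its theta divisor from the moduli space of determinantal cubic surfaces of \cite{LLSvS}. This shows that the base locus of the Gauss map consists of the origin and of one rational curve for each singular point of the threefold.

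\subsection*{Theta functions of low order}
The same model gives the first terms of the Taylor expansions of theta functions at the origin. In Section \ref{low} we use them to find bases in orders two and three. A count of degrees shows that these bases do not degenerate on any fiber.

\subsection*{Generation}
In Section \ref{gen} we prove that on every fiber the functions with poles along $\Theta$ are generated, as a differential algebra, by those with poles of order at most three. Order two suffices when the threefold is not a cone. The translation argument of Lefschetz then applies (Section \ref{lef}), and a regularity estimate concludes the proof. The ring of abelian functions has been studied together with its derivations before, for instance in \cite{NS} for hyperelliptic Jacobians.

\subsection*{Notation and Conventions}
Let $W=\bC^5$, with coordinates $z_1,\dots,z_5$. For $f\in\Sym^3W^*$, let $Y_f\subset\bP(W)$ be the corresponding threefold. We write $f_i,f_{ij},f_v$ for partial and directional derivatives, $H=\det(f_{ij})$ for the Hessian, and $H^{ij}$ for the cofactors. The open sets $S_0\subset S_1\subset S$ of $\Sym^3W^*$ parametrize respectively the smooth cubics, those with at most one node, and those with isolated singularities. Counting pairs of singular points shows that the complement of $S$ has codimension at least $4$. Hence the functions on $S$ are polynomials, and $H^1(S,\cO)=0$. In a power series in $z$, the symbol $[m]$ stands for terms of order at least $m$.

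\section{The universal family}\label{family}
We collect here the general properties of $\ocJ$, and show that its fiber over a hyperplane section depends only on that section.

\subsection{A fixed cubic fourfold}
The following is a standard consequence of \cite{Sa}. The model on which $\Theta$ is relatively nef also appears in \cite[Lemma 4.3]{Nik}.

\begin{prop}\label{model}
Let $X$ be a smooth cubic fourfold.
\begin{itemize}
\item[(i)] The variety $\ocJ$ is projective, flat over $B$, and has a small resolution of type OG10. The divisor $\Theta$ is Cartier and $\pi$-ample.
\item[(ii)] Every fiber $J$ is Gorenstein with trivial dualizing sheaf. We have $H^i(J,k\Theta)=0$ for $i,k>0$, and $H^i(J,\cO)=\bigwedge^iH^1(J,\cO)$. Contraction with $c_1(\Theta)$ identifies the $5$-dimensional space of Hamiltonian vector fields with $H^1(J,\cO)$.
\item[(iii)] For $k\ge1$, the sheaf $E_k$ is locally free of rank $k^5$, and $\chi(E_k(b))=\binom{k(b-k)+6}{5}$.
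\end{itemize}
\end{prop}
\begin{proof}
Start from a hyper-K\"ahler compactification of $\cJ_{U_1}$ over $B$ \cite[Theorem 1.6]{Sa}, and run the minimal model program for $\varepsilon\Theta$ over $B$ \cite{BCHM}. Nothing changes over $U_1$, so all steps are flops. The result is again a hyper-K\"ahler manifold (see \cite[\S1]{Sa}), and it is equidimensional over $B$ \cite{Ma1}. By the base point free theorem, $\Theta$ descends to an ample Cartier divisor on the relative ample model. This model is $\ocJ$, and the contraction is small. So $\ocJ$ has rational Gorenstein singularities, and is therefore flat over $B$.

Kawamata--Viehweg vanishing gives $R^i\pi_*\cO(k\Theta)=0$ for $i,k>0$. By \cite{Ma2}, $R^i\pi_*\cO\cong\Omega^i_B$. The map $\Omega_B^i\to R^i\pi_*\cO$ given by contraction and cup product is generically bijective. It is thus bijective, since the two bundles have the same determinant. Base change gives (ii).

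On a manifold of type OG10 one has $\chi(D)=\binom{q(D)/2+6}{5}$ by \cite{Ri}. As $E_1=\cO_B$ and $q(L)=0$, this forces $q(\Theta)=-2$ and $q(\Theta,L)=1$, and (iii) follows.
\end{proof}

\subsection{All cubic threefolds with isolated singularities}
The construction of $(\cJ_{U_1},\Theta)$ is canonical, and gives a $\mathrm{GL}(W)$-equivariant family over $S_1$. We define sheaves $E_k$ on $S$ by direct image as before, and put $\cJ=\Proj\bigoplus E_k$.

\begin{prop}
The sheaves $E_k$ on $S$ are locally free, and $\pi:\cJ\to S$ is flat and projective. For every smooth $X$, the fibration $\ocJ\to B$ is its pull-back under the classifying map $B\to[S/\mathrm{GL}(W)]$.
\end{prop}
\begin{proof}
Let $\mathcal H$ be the space of equations of smooth cubic fourfolds. The map $B\times\mathcal H\to[S/\mathrm{GL}(W)]$ is smooth, and it is surjective by Bertini's theorem. So we may work on $B\times\mathcal H$.

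By Koll\'ar's flattening theorem for hulls \cite{Ko2}, there is a locally closed decomposition of $\mathcal H$ through which a base change factors exactly when the fiberwise reflexive hulls of $E_k$ form a flat family. Over a smooth curve mapping to $\mathcal H$, the reflexive hull of the pull-back of $E_k$ is flat. Its fibers are torsion free, and the general one is reflexive. By Proposition \ref{model}(iii), each fiber has the same Hilbert polynomial as its hull, so equals it. Hence the decomposition is trivial. It follows that $E_k$ is locally free and restricts to the expected bundle for each $X$.

By effective base point freeness \cite{Ko1}, some $m\Theta$ is relatively free for all $X$. Castelnuovo--Mumford regularity then shows that $E_m\otimes E_k\to E_{m+k}$ is onto for $k>5m$. So the algebra is of finite type.
\end{proof}

The residues of the forms $z_i\,\mathrm{vol}/f^2$ frame the extended Hodge bundle over $S_1$ \cite[\S1.2, \S1.4]{LSV}. The dual commuting vector fields $\partial_1,\dots,\partial_5$ extend to the normal variety $\cJ$, and they trivialize its canonical bundle. We write $z\mapsto z+a$, for $a\in W$, for the holomorphic action that they generate. The involution $-1$ extends to $\cJ$ as well.

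We denote by $\theta$ a local equation of $\Theta$, and put $\cO_\Theta(k)=\cO_\Theta(k\Theta)$ and $G_k=\pi_*\cO_\Theta(k)$. By Proposition \ref{model}(ii), $G_k=E_k/E_{k-1}$ for $k\ge2$, and the sections $\theta_i=\partial_i\theta$ form a basis of $G_1$.

We view the sections of $E_k$ as functions on $\cJ\setminus\Theta$. Rescaling $f$ acts on $\cJ$, and we call \emph{weight} the degree of homogeneity for this action. Thus $\partial_i$ has weight $2$. The weight of an equivariant bundle on $S$ is that of a generator of its determinant. It is proportional to the degree of the induced bundle on $B$. The $\partial_i$ span a bundle of weight $10$ which induces $\Omega_B$, of degree $-6$. So Proposition \ref{model}(iii) gives
\begin{equation}\label{weights}
\operatorname{wt}E_k=\tfrac53k^4(k-1)(k+4),\qquad \operatorname{wt}G_2=160,\qquad\operatorname{wt}G_3=1730.
\end{equation}

For $f\in S_0$, the only singular point of $\Theta_f$ is the origin, and the tangent cone there is $f=0$ \cite{Be}.

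\begin{lemma}\label{nodal}
The divisor $\Theta\subset\cJ$ is normal, and its part over $S\setminus S_1$ has codimension at least $2$. Over $S_1$ it has canonical singularities, and each $\Theta_f$ has multiplicity $3$ at the origin.
\end{lemma}
\begin{proof}
Over a one-nodal cubic, the fiber is a rank one degeneration whose abelian part is a Jacobian of dimension $4$ \cite{CG,Mu}. Near the origin, $\Theta_f$ has an equation $\vartheta_++w\vartheta_-$. Here $w$ is a coordinate on $\bC^*$, and $\vartheta_\pm$ are translates of the theta function of the Jacobian. As $\vartheta_-$ has multiplicity at most $2$, the multiplicity of $\Theta_f$ is at most $3$. It equals $3$ by semicontinuity.

Such a pair $(\cJ_f,\Theta_f)$ is semi log canonical \cite[\S3]{Al}. By inversion of adjunction \cite{Ka}, $(\cJ,\Theta+\pi^*\Delta)$ is log canonical over $S_1$, where $\Delta$ is the discriminant. Over $S_0$, blowing up the zero section resolves $(\cJ,\Theta)$ with discrepancy $1$. So $(\cJ,\Theta)$ is plt over $S_1$, and the Gorenstein divisor $\Theta$ is normal and canonical there.

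A component of codimension $2$ of $S\setminus S_1$ meets every $B$ in codimension at least $2$. Its preimage in $B\times\mathcal H$ therefore dominates $\mathcal H$. For general $X$ the fibers are integral \cite{LSV}, so $\Theta_f$ has dimension $4$ at the general point of this component. This proves the codimension statement. Normality follows from Serre's criterion.
\end{proof}

\section{The theta divisor and determinantal cubic surfaces}\label{theta}
This section describes the base scheme of the Gauss map of $\Theta$, and the behavior of theta functions at the origin.

\subsection{The base scheme of the Gauss map}
Let $\fb=(\theta_1,\dots,\theta_5)\subset\cO_\Theta$. Let $T=\{(f,p):p\in\Sing Y_f\}$, a smooth variety which is finite over $S$.

\begin{prop}\label{base}
\begin{itemize}
\item[(i)] The zero section extends to a section $\Sigma$ along which $\pi$ is smooth. The action of $W$ thus gives coordinates $z_i$ along $\Sigma$. In these coordinates, we can take $\theta$ odd and equal to $f+[5]$.
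\item[(ii)] There are a $\bP^1$-bundle $\cC\to T$ with a section $\cC_0$, and a finite $S$-morphism $\nu:\cC\to\Theta$ with $\nu^{-1}(\Sigma)=\cC_0$. The fiber $C_p$ over $(f,p)$ has degree $1$ with respect to $\Theta$, and is immersed at the origin with tangent direction $p$.
\item[(iii)] Away from $\Sigma$, the variety $\Theta$ is smooth along $\nu(\cC)$, and $\nu$ is an isomorphism onto the scheme $V(\fb)$. There the $\theta_i$ identify $\fb/\fb^2$ with $(W/p)\otimes\cO_\Theta(-1)$.
\item[(iv)] There are sections $x_q$ of $G_2$ and $y_g$ of $G_3$, depending linearly and equivariantly on $q\in\Sym^2W^*$ and $g\in\Sym^3W^*$, with $x_q=q+[3]$ and $y_g=g+[4]$. Setting $x_{ij}=x_{z_iz_j}$, we have $\sum_i\theta_ix_{ij}=0$.
\item[(v)] Let $I$ be the ideal of $\Sigma$. The maps $G_2\to\cO_\Theta(2)/I$ and $G_3\to\cO_\Theta(3)/I^4$ are onto.
\end{itemize}
\end{prop}

The proof uses the following result of \cite[\S3]{LLSvS}. Let $\Pi$ be a vector space of dimension $4$. Consider the projective GIT quotient by $\mathrm{SL}_3\times\mathrm{SL}_3$ of the space of $3\times3$ matrices $A$ of linear forms on $\Pi$. The locus $\det A=0$ lies in its smooth part. It consists of the skew matrices with three independent entries, and is identified with $\bP(\Pi)$ by the common zero $p$ of the entries. On the blow-up $\mathcal M_\Pi$ of this locus, the determinant extends to a morphism $\delta$ to the space of cubic surfaces. The exceptional divisor is the variety of pairs formed by a point $p$ and a cubic surface singular at $p$.

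\begin{proof}[Proof of Proposition \ref{base}]
\emph{Step 1: the determinantal model.} Let $Z$ be the variety of triples $(f,\Pi,m)$, where $f\in S$, $\Pi=\ker\ell\subset W$ is a hyperplane, $m\in\mathcal M_\Pi$, and $\delta(m)=[f|_\Pi]$. It is projective over $S$, and it is open in a vector bundle over the family of the $\mathcal M_\Pi$. So it has rational singularities, and it is smooth along the exceptional divisor
$$D=\{(f,p,\Pi):p\subset\Pi,\ df_p|_\Pi=0\}.$$
A point of $Z\setminus D$ is given by a matrix with $\det A=f|_\Pi$. A determinantal representation of a smooth cubic surface is a net of twisted cubics. The Abel--Jacobi map therefore gives a rational map $Z\dashrightarrow\Theta$. It is birational, and it transforms the Gauss map into the projection to $\Pi$ (\cite{CG}, \cite[\S6]{AKP}, \cite[\S5]{LSV}).

We claim that the matrices for which $\det A$ has non-isolated singularities form a set of codimension at least $2$. Indeed, $\det A$ is singular at $p$ in two cases: either $\operatorname{rk}A(p)\le1$, or there are nonzero vectors with $\xi A(p)=0$, $A(p)\eta=0$ and $\xi A\eta\equiv0$. Each case defines a proper irreducible set of matrices. Both sets contain
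$\left(\begin{smallmatrix}z_1&z_4&0\\0&z_2&z_4\\z_4&0&z_3\end{smallmatrix}\right)$,
whose determinant has isolated singularities. This proves the claim. When $\det A$ has isolated singularities, its general extension $f$ is smooth. For general $A$, the extensions outside $S_1$ have codimension $2$. Hence no divisor of $Z$ lies over $S\setminus S_1$.

\emph{Step 2: sections and divisor classes.} Let $h$ and $h'$ be the hyperplane classes of $\bP(W^*)$ and $\bP(W)$. Consider the invariants $I_6$ and $I_9$ of $3\times3\times3$ tensors. On the usual normal form they are (see \cite{BHO})
$$I_6=a^6+b^6+c^6-10(a^3b^3+a^3c^3+b^3c^3),\qquad I_9=(a^3-b^3)(a^3-c^3)(b^3-c^3).$$
Neither vanishes on the skew tensor $(a,b,c)=(0,1,-1)$. For $u\in W^*$ and $k=2,3$, evaluate $I_{3k}$ on the restriction of $A$ to $\ker\ell\cap\ker u$, using the volume form determined by $\ell\wedge u$. The result is a polynomial of degree $k$ in $u$, which depends only on $u$ modulo $\ell$. It defines a section of $k(h+D)$, whose restriction to $D$ is $u(p)^k$ up to a unit. We call these sections $x_{u^2}$ and $y_{u^3}$. In particular, $D|_D=h'-h$.

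The bundles $(\Pi^*)^9$ and $\ell\cdot\Sym^2W^*$ on $\bP(W^*)$ have degrees $9$ and $-15$. Modulo its kernel, the group acts freely on the matrices with irreducible determinant. By the claim, the canonical class of $Z\setminus D$ is thus $(-5-9+15)h=h$. The variety $D$ is open in the kernel of $\Sym^3W^*\to\Pi^*(2h')$ over the flag variety, so $K_D=4h'-3h$. Adjunction now gives $K_Z=h+3D$. In particular $Z$ has canonical singularities.

On $D$, the ratio $df_p/\ell$ is a section of $2h'-h$. It vanishes on a smooth divisor $N$, which is a $\bP^3$-bundle over $T$. The normal bundle of $N$ in $Z$ is $\cO(-1)^2$ on each $\bP^3$. Let $Z'$ be the blow-up of $Z$ along $N$, with exceptional divisor $E$, and let $D'\cong D$ be the strict transform. Then $E=\cC\times_TN$ for a $\bP^1$-bundle $\cC\to T$, and $D'$ cuts out a section $\cC_0$. Put $M=h+2D'+E$. We find
$$K_{Z'}=M+D'+3E,\qquad M|_{D'}=0,\qquad M|_{\bP^1\times\bP^3}=\cO(1,0),\qquad E|_{\bP^1\times\bP^3}=\cO(-1,-1).$$

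\emph{Step 3: the contraction.} The sections of $2h$, together with the sections $x_{u^2}$ of $2M-2D'$, generate $2M$ away from $D'$. The divisor $h$ is nef and big over $S$, and $K_{Z'}+h=2M+2E-D'$. By Kawamata--Viehweg vanishing, the sections of $2M+2E$ on $D'$ lift to $Z'$, locally over $S$. Every lift vanishes twice along $E$, as one sees on the $\bP^3$'s. Hence a generator of $2M|_{D'}$ lifts, and $2M$ is relatively free.

The resulting birational morphism contracts $D'$ and $E$. So the section ring of $M$ is the relative canonical ring of $Z'$. By Lemma \ref{nodal}, it agrees with $\bigoplus G_k$ over $S_1$. By the two codimension statements, it agrees with it over $S$. We obtain a morphism $\rho:Z'\to\Theta$ with $\rho^*\cO_\Theta(1)=M$.

The sections $\ell(v)$ of $h$, viewed in $G_1$, are a common multiple of the basis $\theta_v$. The factor vanishes nowhere, because $Z\setminus D$ surjects onto $S$, so it is constant. Therefore $\fb\cO_{Z'}=\cO(-2D'-E)$. The relation in (iv) expresses that $x_{u^2}$ depends only on $u$ modulo $\ell$.

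The morphism $\rho$ contracts $D'$ to a section $\Sigma$, which extends the zero section. On $E$ it factors through a finite map $\nu:\cC\to\Theta$. The fibers of $\rho$ are connected, so those meeting $E\setminus D'$ are exactly the $\bP^3$'s. On them $E$ has degree $-1$. By \cite{FN}, $\rho$ is there the blow-up of a smooth variety along a smooth center. This gives (iii).

\emph{Step 4: the origin.} Let $f\in S_0$. Both $D'_f$ and the exceptional divisor of the blow-up of $\Theta_f$ at $0$ are copies of $Y_f$, mapped birationally onto the dual variety by the Gauss map. So they define the same valuation. The leading terms of $x_{u^2}$ and $y_{u^3}$ are thus $\kappa_ku^k$, for $k=2,3$, where $\kappa_k$ is a unit on $S_0$. The coordinates $z_i$ have weight $-2$. Hence $I_{3k}/\ell(v)^k$ and $u(z)^k/f_v(z)^k$ both have weight $k$. So $\kappa_k$ has weight $0$ and is a constant, which we normalize to be $1$.

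Let $e:S\times W\to\cJ$ be the orbit map of $\Sigma$. The cubic term of $e^*\theta$ is a multiple of $f$. The factor is a unit over $S_1$ by Lemma \ref{nodal}, hence everywhere. By continuity, $e^*x_q$ has leading term $q$ on every fiber. If a field $\partial_v$ with $v\neq0$ vanished at a point of $\Sigma$, every quadric would be invariant under translation by $v$, which is absurd. So $e$ is an immersion along $S\times0$. It is a local isomorphism there, because $\cJ$ is normal. This proves (i) and (iv).

Near $\Sigma$ the $x_q$ generate $I^2$, so $I\cO_{Z'}=\cO(-D')$. The induced map $D'\to\bP(W)$ is $p$, and (ii) follows. The first statement of (v) was proved in Step 3. Vanishing for $K_{Z'}+2h=3M-3D'+E$ gives $R^1\pi_*(I^3\cO_\Theta(3))=0$. Together with the sections $y_g$, this proves the second.
\end{proof}

\begin{cor}\label{free}
For every $f\in S$, the scheme $\Theta_f$ is Gorenstein of dimension $4$, with dualizing sheaf $\cO_{\Theta_f}(1)$. The divisor $k\Theta$ is $\pi$-free for $k\ge2$.
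\end{cor}
\begin{proof}
A component of $\cJ_f$ contained in $\Theta$ would be stable under $W$, hence contained in $V(\fb)$. But the fibers of $V(\fb)$ have dimension at most $1$. For freeness we may take $k=2,3$. We use $\theta^k$ outside $\Theta$, the $\theta_i^k$ outside $V(\fb)$, the sections $x$ and $y$ on $\cC\setminus\cC_0$, and (v) on $\Sigma$.
\end{proof}

\subsection{Taylor expansions}
We lift the $x_{ij}$ to $E_2$. All sections of $E_2$ are even, since this holds over $S_0$.

\begin{lemma}\label{taylor}
There are a constant $c\neq0$ and a choice of $\theta$ such that
$$\theta=f+cH+[7],\qquad x_{ij}=z_iz_j-4cH^{ij}+[6],\qquad x_{f_i}=\theta_i-3c\,\partial_iH+[6].$$
\end{lemma}
\begin{proof}
The quintic term of $\theta$ is well defined modulo $f\cdot\Sym^2W^*$. Since $H^1(S,\cO)=0$ and $\mathrm{SL}(W)$ is reductive, it is represented by a covariant of $f$, whose degree is $5$ by weights. The quartic term of $x_{u^2}$ is then a covariant of degree $4$ in $f$ and $2$ in $u$. In symbolic notation, the only such covariants are the multiples of $(abcde)^2a_zb_zc_zd_ze_z$ and of $(abcdu)^2a_zb_zc_zd_z$. So the two terms are $cH$ and $c'\sum H^{ij}u_iu_j$. From $\sum_if_iH^{ij}=\frac12z_jH$ we get
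\begin{equation}\label{syz}
\sum_i\theta_ix_{ij}=3z_j\theta+(2c+\tfrac12c')z_jH+[8].
\end{equation}
The left side is divisible by $\theta$, so $c'=-4c$. The third formula follows from the first two.

It remains to see that $c\neq0$. Take a first order deformation $\dot f$ of a smooth cubic. In the coordinates $z$, the heat equation for the Riemann theta function defining $\Theta$ reads
$$\dot\vartheta=\sum\alpha_{ij}\partial_i\partial_j\vartheta+\sum\beta_{ij}z_i\partial_j\vartheta.$$
Up to a scalar, $\vartheta=f+fq+cH+[7]$ for some quadric $q$. The linear terms give $\sum\alpha_{ij}f_{ij}=0$. The cubic terms then give $\dot f\equiv c\sum\alpha_{ij}\partial_i\partial_jH$ modulo the Jacobian ideal. As $\dot f$ is arbitrary, $c\neq0$.
\end{proof}

\section{Theta functions of order two and three}\label{low}
We now find bases of $G_2$ and $G_3$ which are valid on all fibers. Let $\wp_{ij}=\wp_{ji}$ be a section of $E_2$ which lifts $\theta_i\theta_j$. On smooth fibers it is the classical function $-\partial_i\partial_j\log\vartheta$, up to an additive constant. By normality,
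\begin{equation}\label{wp}
r_{ij}=\wp_{ij}+\partial_i\partial_j\log\theta
\end{equation}
is regular for every local equation $\theta$. It follows that the $2\times2$ minors of $(\wp_{ij})$ lie in $E_3$. Up to sign, their classes in $G_3$ are
$$m_{ij,kl}=\theta_{ik}\theta_j\theta_l+\theta_{jl}\theta_i\theta_k-\theta_{il}\theta_j\theta_k-\theta_{jk}\theta_i\theta_l.$$
By Proposition \ref{base}(iv), the function $\sum\wp_{ij}x_{ij}/\theta^2$ also lies in $E_3$. Using Lemma \ref{taylor} and \eqref{syz}, we find that its class in $G_3$ is
$$\epsilon=3\sum z_i\theta_i-\sum\theta_{ij}x_{ij}+[7]=12cH+[7].$$

\begin{prop}\label{bases}
\begin{itemize}
\item[(i)] The kernel of the surjection from $G_2$ to the even $2$-jets along $\Sigma$ has basis $\theta_i\theta_j$.
\item[(ii)] The kernel of $G_3\to\cO_\Theta(3)/I^4$ is the direct sum of the free modules spanned by the $\theta_i\theta_j\theta_k$, the $\theta_ix_{jk}$, the $m_{ij,kl}$, and $\epsilon$. Their ranks are $35$, $70$, $50$ and $1$.
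\end{itemize}
\end{prop}
\begin{proof}
A map between equivariant bundles of the same rank and weight has constant determinant. So it is an isomorphism as soon as it is one at a single point. A jet of order $i$ in $G_k$ corresponds to a function $z^i/f^k$, which has weight $5k-2i$.

By \eqref{weights}, the kernel in (i) has rank $15$ and weight $160-10-15\cdot6=15\cdot4$. The kernel in (ii) has rank $211-55=156$ and weight
$$1730-(15+5\cdot13+15\cdot11+35\cdot9-10)=1180=35\cdot6+70\cdot8+50\cdot8+10.$$
These are the ranks and weights of the proposed bases. It thus suffices to check independence for $f=\frac13\sum z_i^3$.

The dual hypersurface of $Y_f$ has degree $24$, so the $\theta_i$ satisfy no quadratic or cubic relation. This proves (i). For (ii), we treat the even and the odd power series separately.

Suppose that $\sum\theta_ix_{q_i}+P(\theta_1,\dots,\theta_5)=0$, with $P$ a cubic form. In order $4$ we get $\sum f_iq_i\in(f)$. So $q_i=uz_i+\sum\alpha_{ij}f_j$, with $u$ linear and $\alpha$ skew. The terms $uz_i$ give the five relations of Proposition \ref{base}(iv). In order $6$, Lemma \ref{taylor} gives
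$$-3c\sum\alpha_{ij}f_i\partial_jH+P(z_1^2,\dots,z_5^2)\in(f).$$
Let $k,l,m$ be the indices other than $i,j$. The coefficient of $\alpha_{ij}$ is a nonzero multiple of $z_kz_lz_m(z_i^3-z_j^3)$. Its character under the diagonal group $\mu_3^5$ occurs in no other term. Hence $\alpha=0$ and $P=0$.

Up to nonzero scalars, the leading terms of $m_{ij,ij}$, $m_{ij,il}$, $m_{ij,kl}$ and $\epsilon$ are
$$z_iz_j(z_i^3+z_j^3),\qquad z_iz_j^2z_l^2,\qquad z_m(z_i^3-z_j^3)(z_k^3-z_l^3),\qquad z_1z_2z_3z_4z_5,$$
where distinct letters denote distinct indices. Modulo $f$ they span spaces of dimensions $10$, $30$, $10$ and $1$, which have no character in common.
\end{proof}

\begin{cor}\label{bundles}
Part (iv) of the Main Theorem holds.
\end{cor}
\begin{proof}
On $\ocJ$, the normal bundle of $\Sigma$ is $\Omega_B$. The equation of $X$ is a nowhere zero section of $(\Sym^3T_B)(-3)$. So Proposition \ref{base}(i) gives
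\begin{equation}\label{zero}
\cO(\Theta)|_\Sigma\cong\cO_B(-3).
\end{equation}
The jets of order $i$ of $k\Theta$ thus form the bundle $(\Sym^iT_B)(-3k)$.

The bundle $E_3$ surjects onto the $3$-jets along $\Sigma$. The kernel is an extension of the bundle in Proposition \ref{bases}(ii) by the bundle of sections of $E_2$ which vanish on $\Sigma$. Hence $E_2$ and $E_3$ have equivariant filtrations over $S$ whose graded pieces are of the form (representation)$\,\otimes\,\cO_S$. These pieces induce the listed summands on $B$. The filtrations split, because $H^1(S,\cO)=0$ and $\mathrm{GL}(W)$ is reductive.
\end{proof}

\section{Generation of the ring of abelian functions}\label{gen}
Fix $f\in S$ and let $J=\cJ_f$. The ring $\mathcal A$ of functions on the affine scheme $J\setminus\Theta$ is the union of the spaces $F_k=H^0(J,k\Theta)$. Let $\cB_k\subset\mathcal A$ be the smallest subalgebra which contains $F_k$ and is stable under the $\partial_i$. This section is devoted to the following result.

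\begin{theorem}\label{generation}
We have $\cB_3=\mathcal A$. If $Y_f$ is not a cone, then $\cB_2=\mathcal A$.
\end{theorem}

\subsection{Translates}
We first need the theorem of the square on $J$. For small $a\in W$, let $\Theta_a$ be the divisor $\theta(z+a)=0$. With $r_{ij}$ as in \eqref{wp}, put
$$\Phi(a,b)=\frac{\theta(z+a+b)\,\theta(z)}{\theta(z+a)\,\theta(z+b)}\exp\Big(-\int_0^1\!\!\int_0^1\sum a_ib_j\,r_{ij}(z+sa+tb)\,ds\,dt\Big).$$
This does not depend on the local equation $\theta$, so it is a global meromorphic function. Taking $\theta=1$ on $J\setminus\Theta$, we see that the Taylor coefficients of $\Phi^{\pm1}$ in $(a,b)$ lie in $\cB_2$. Products of such functions give the following statement.
\begin{itemize}
\item[($\star$)] Let $n_i\in\mathbb Z$ and $t_i\in\mathbb Q$ satisfy $\sum n_i=\sum n_it_i=0$. Then $\sum n_i\Theta_{t_ia}$ is the divisor of a function whose Taylor series is a unit of $\cB_2[[a]]$.
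\end{itemize}
In particular, let $m\ge2$ and $t\in H^0(J,m\Theta)$. There is a section $t^a$ of $(m+1)\Theta$, holomorphic in $a$, given locally by
\begin{equation}\label{hirota}
t^a=(\text{unit})\cdot\theta(z+ma)\,t(z-a).
\end{equation}
Its Taylor coefficients in $a$, and hence its values, lie in $\cB_m\cap F_{m+1}$.

\begin{lemma}\label{jets}
For $n\ge3$, the space $\cB_3\cap F_n$ surjects onto the $n$-jets of $\cO_J(n\Theta)$ at the origin.
\end{lemma}
\begin{proof}
For $n=3$ this follows from Proposition \ref{base}(v). Then $F_3$ also surjects onto the $3$-jets at all nearby points. For general small $a$, the sections $t^a$ therefore give all $3$-jets of $4\Theta$. The products $x_qx_{q'}$ give the terms of order $4$. For $n\ge5$, multiply the sections obtained for $n-2$ by $F_2$.
\end{proof}

\begin{lemma}\label{noncone}
If $Y_f$ is not a cone, then $F_3\subset\cB_2$.
\end{lemma}
\begin{proof}
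The sections listed in Proposition \ref{bases}(ii) come from $\cB_2$. So it is enough to show that $\cB_2\cap F_3$ surjects onto the $3$-jets.

Let $u\in W^*$ be general. We claim that the linear forms $f_{vv}$, for $v\in\ker u$, span $W^*$. Otherwise $u$ divides a polar quadric $f_w$ with $w\neq0$. As $Y_f$ is not a cone, the polar quadrics form a $\bP^4$, and each has at most two linear factors. So they would all be reducible. But by Bertini's theorem the general one is smooth outside the finite set $\Sing Y_f$. This proves the claim.

If $t\in H^0(J,2\Theta)$ has leading term $t_0$, the term of lowest order of $t^a$ in $(z,a)$ is $f(z+2a)t_0(z-a)$. Take $a=sv$ with $v\in\ker u$, and take $t_0=1$ or $u^2$. The coefficients of $s^3$ and $s^2$ give the leading terms $f(v)$, $f_{vv}$, $f(v)u^2$ and $f_{vv}u^2$. These span all polynomials of degree at most $3$.
\end{proof}

\subsection{Sections near the base scheme}
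Let $\fc$ be the ideal of $\nu(\cC)$ in $\cJ$. On $T$ the cofactors can be written as $H^{ij}=p_i\phi_j$, with $\phi_j\in H^0(T,\cO(3))$.

\begin{lemma}\label{inertia}
\begin{itemize}
\item[(i)] For $m\ge4$, every section of $\cO_T(m)$ is the restriction of a form of degree $m$ with coefficients in $\cO_S$. For $m=3$ the same holds modulo $\sum\cO_S\phi_j$.
\item[(ii)] Near $\Sigma$ we have $\fc\cap I^m\subset(\theta_1,\dots,\theta_5)I^{m-2}$ for $m\ge6$, and $\fc\cap I^5\subset(\theta,\theta_1,\dots,\theta_5)$.
\end{itemize}
\end{lemma}
\begin{proof}
This is the classical computation of inertia forms (cf. \cite{Jo}). The $f_i$ form a regular sequence on $\Sym^3W^*\times\bP(W)$. Push forward their Koszul complex, twisted by $\cO(m)$.

The cokernel of restriction to $T$ is a subquotient of the free module on $\bigwedge^4W\otimes H^4(\cO(m-8))$. It vanishes for $m\ge4$. For $m=3$ it is generated by an irreducible representation placed in degree $4$ with respect to $f$. The $\phi_j$ are nonzero and have this degree. They are not restrictions of forms. Indeed, a covariant of degree $4$ in $f$, $3$ in $z$ and $1$ in $u$ would involve two symbolic brackets, each containing $u$. This proves (i).

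The forms of degree $m$ vanishing on $T$, modulo $(f_1,\dots,f_5)$, are the kernel of the Koszul map on $H^4(\cO(m-10))$. This is zero for $m\ge6$. For $m=5$ it is free on one generator of degree $5$ in $f$. That generator is $H$, since $H$ vanishes on $T$ and lies outside the Jacobian ideal of a smooth cubic.

By Proposition \ref{base}(ii), the leading term of an element of $\fc$ vanishes on $T$. The first inclusion in (ii) follows by successive approximation. For the second, use in addition $\sum z_i\theta_i-3\theta=2cH+[7]$.
\end{proof}

Let $K(n)$ be the Koszul complex of $\theta_1,\dots,\theta_5$ on $\Theta$, with the term $\bigwedge^iW\otimes\cO_\Theta(n-i)$ in degree $-i$.

\begin{prop}\label{local}
Let $n\ge4$, and assume that $F_{n-1}\subset\cB_3$. Then every element of $F_n$ is congruent modulo $\cB_3\cap F_n$ to an element whose image in $\bH^0(\Theta_f,K(n))$ is zero.
\end{prop}
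\begin{proof}
We work over the local ring of $S$ at $f$, and lift the given element to $s\in G_n$. By assumption, we are free to modify $s$ by elements of $\theta_iG_{n-1}$ and of $G_2G_{n-2}$.

By Lemma \ref{jets} and Nakayama's lemma, we may assume that $s\in I^{n+1}$. Then $s$ vanishes on $\cC$, whose fibers have degree $1$. By Lemma \ref{inertia}(ii), we can write $s=\sum\theta_ig_i$ near $\Sigma$. Subtracting from the $g_i$ global sections with the same $(n-1)$-jets, we may assume that $g_i\in I^n$.

Away from $\Sigma$, the class of $s$ in $\fb/\fb^2$ is a section of $(W/p)(n-1)$ on $\cC\setminus\cC_0$. Near $\cC_0$ it equals $\nu^*g$ modulo $p$, where $g=(g_i)$. It thus vanishes to order $n$ along $\cC_0$, and so it is zero. Hence $s\in\fb^2$ away from $\Sigma$, and $\nu^*g$ is a multiple of $p$.

We now arrange that $\nu^*g=0$. Let $m\ge n$ be the order of $\nu^*g$ along $\cC_0$. Its leading term is $p\,\phi$, for a section $\phi$ of $\cO_T(m-1)$.

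Suppose first that $m=4$, so that $n=4$. By Lemma \ref{taylor} and Proposition \ref{base}(iv), the following identity holds on $\Theta$:
$$\sum_ix_{f_i}x_{ij}=\sum_i(x_{f_i}-\theta_i)x_{ij}=-15c\,z_jH+[8].$$
By Lemma \ref{inertia}(ii), this element of $G_2G_2$ can be written as $\sum_i\theta_i(-30cH^{ij}+[5])$. Subtracting a combination of these elements from $s$ preserves the properties obtained so far. By Lemma \ref{inertia}(i), we may thus assume that $\phi$ is the restriction of a form. For $m\ge5$ this is automatic.

Write this form as $\sum z_j\psi_j$, and replace $g_i$ by $g_i-\sum_jx_{ij}\psi_j$. This does not change $s$, and it increases $m$. By Krull's intersection theorem, we can reach $\nu^*g=0$ by a modification of this kind.

Let $\mathcal Q$ be the cokernel of $\bigwedge^2W\otimes\cO_\Theta(n-2)\to W\otimes\cO_\Theta(n-1)$. Near a point of $\nu(\cC)\setminus\Sigma$, a change of frame turns $(\theta_i)$ into $(0,t_1,\dots,t_4)$, where the $t_i$ form a regular sequence generating $\fb$. There $\mathcal Q\cong\cO/\fb\oplus\fb$. So $s\in\fb^2$ has a unique lift to $\mathcal Q$ with coefficients in $\fb$. Outside $V(\fb)$ we have $\mathcal Q=\cO_\Theta(n)$. These lifts glue with $g$ to a global section of $\mathcal Q$ which maps to $s$.

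The kernel of $K(n)\to[\mathcal Q\to\cO_\Theta(n)]$ has its cohomology sheaves in degrees $\le-2$. They are supported on $V(\fb)$, whose fibers have dimension at most $1$. So this map is injective on $\bH^0$, and the class of $s$ in $\bH^0(\Theta,K(n))$ is zero. It remains zero on $\Theta_f$.
\end{proof}

\subsection{Proof of Theorem \ref{generation}}
By Lemma \ref{noncone}, it suffices to prove the first statement. Let $n\ge4$, assume that $F_{n-1}\subset\cB_3$, and let $\lambda:\mathcal A\to\bC$ be a linear form vanishing on $\cB_3$. We must show that $\lambda(F_n)=0$. By Proposition \ref{local}, it is enough to show that the induced form on $H^0(\Theta_f,\cO(n))$ factors through $\bH^0(\Theta_f,K(n))$. By Serre duality, this means that
\begin{equation}\label{goal}
\lambda\in H^4(\Theta_f,\cO(1-n))\quad\text{lifts to}\quad\bH^{-1}(\Theta_f,K(6-n)).
\end{equation}

We remove the intermediate cohomology by twisting. Let $R=\bC[[a_1,\dots,a_5]]$, and consider the line bundle $\cL=\cO(\Theta_a-\Theta)$ on $J_R$. As in \cite{GL}, the cohomology of $\cL^{-1}$ is computed by a minimal complex with terms $H^i(J,\cO)\otimes R$. Its linear part is the cup product with the derivative of $\cL^{-1}$. By Proposition \ref{model}(ii), this is the Koszul complex of $a_1,\dots,a_5$. So $H^i(J_R,\cL^{-1})=0$ for $i<5$. Writing $\Theta_R$ for the base change of $\Theta_f$, we deduce that
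\begin{equation}\label{middle}
H^i(\Theta_R,\cL^{-1}(k))=0\qquad\text{for }1\le i\le3\text{ and all }k.
\end{equation}

The sections of $\cL(k\Theta)$ have expansions in $\mathcal A[[a]]$. Applying $\lambda$ to the coefficients gives an $R$-linear form $\lambda_R$. By ($\star$), $\cL((n-1)\Theta)$ is isomorphic to a translate of $\cO((n-1)\Theta)$, and its sections lie in $\cB_3[[a]]$. So $\lambda_R$ descends to $H^0(\Theta_R,\cL(n))$.

Let $\eta_i=\partial_{b_i}\Phi(a,0)\in\cB_2[[a]]$. Locally it equals $\partial_i\log(\theta(z+a)/\theta(z))$ plus a regular function. If $g$ is a section of $\cL((n-1)\Theta)$, then $\partial_ig+\eta_ig$ lies in $\cB_3[[a]]$. It is a section of $\cL(n\Theta)$, and its restriction to $\Theta_R$ is $(1-n)\theta_ig$. Hence $\lambda_R$, seen by duality in $H^4(\Theta_R,\cL^{-1}(1-n))$, is annihilated by the $\theta_i$.

Represent $\lambda_R$ by a cocycle in the \v Cech double complex of $K(6-n)\otimes\cL^{-1}$. By \eqref{middle}, it extends to a cochain of total degree $-1$ whose boundary is a global section
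$$o\in H^0(\Theta_R,\fb\,\cL^{-1}(6-n)).$$
Let $o_0$ be its value at $a=0$. To prove \eqref{goal}, it suffices to show that $o_0\in\sum\theta_iH^0(\Theta_f,\cO(5-n))$.

For $n\ge7$ there are no sections. For $n=6$, the section $o_0$ is a constant vanishing at the origin. For $n=5$, the $\theta_i$ span all the sections.

Finally let $n=4$. The section $o$ lifts to $\cL^{-1}(2\Theta)$, which is isomorphic to $\cO(2\Theta_{-a/2})$ by ($\star$). Thus $o=(\text{unit})\cdot s_a(z-a/2)$, with $s_a\in H^0(J,2\Theta)\otimes R$. Since $\theta$ and the $\theta_i$ vanish twice at the origin, $s_a$ and its first derivatives vanish at $z=-a/2$. Now $s_a$ is even in $z$. The terms of order at most $1$ in $a$ therefore show that the $2$-jet of $s_0$ is zero. By Proposition \ref{bases}(i), $o_0$ is a combination of the $\theta_i\theta_j$. The proof of Theorem \ref{generation} is complete.\qed

\section{The Lefschetz theorem on the singular fibers}\label{lef}
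We can now decide which multiples of $\Theta$ embed a given fiber.

\begin{theorem}\label{fiber}
Let $f\in S$. Then $k\Theta$ is very ample on $\cJ_f$ for every $k\ge4$. The divisor $3\Theta$ is very ample on $\cJ_f$ if and only if $Y_f$ is not a cone.
\end{theorem}
\begin{proof}
Let $k=m+1$, with $m\ge2$ and $\cB_m=\mathcal A$. We show that $k\Theta$ separates every subscheme $\zeta\subset J$ of length $2$. By Theorem \ref{generation}, this gives all the positive statements. Consider the restriction of $\theta(z+ma)$ to $\zeta$, for small $a$. There are three cases.

(a) \emph{It is invertible for some $a$.} Then $\zeta+ma$ and $\zeta-a$ avoid $\Theta$ for all $a$ in some open set. The functions which are constant on all these $\zeta-a$ form a subalgebra stable under the $\partial_i$. It is not all of $\mathcal A$, so it does not contain $F_m$. Hence $F_m$ separates some $\zeta-a$, and the sections \eqref{hirota} separate $\zeta$.

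(b) \emph{It is nonzero and not invertible for some $a$.} By Corollary \ref{free}, some $t^a$ has the same property. Together with a section which is invertible on $\zeta$, it separates $\zeta$.

(c) \emph{It is zero for all $a$.} Then $\zeta\subset V(\fb)\setminus\Sigma=\cC\setminus\cC_0$. By Lemma \ref{jets} there are sections of $G_k$ equal to $u^k+[k+1]$, for $u\in W^*$. On $\cC\setminus\cC_0$ they restrict to $u(p)^k$ times a common unit. They separate $\zeta$ unless $\zeta$ lies in a single curve $C_p$. On $C_p\cong\bP^1$, the same lemma shows that $k\Theta$ induces the complete linear system of degree $k$.

Now let $Y_f$ be a cone, say with $f$ independent of $z_5$. The group $\bC^*$ which rescales the last coordinate fixes $f$, so it grades $\mathcal A$. The fields $\partial_1,\dots,\partial_4$ have degree $1$, and $\partial_5$ has degree $2$. The coordinates at the origin thus have degrees $-1,-1,-1,-1,-2$, and $\theta$ has degree $-3$.

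By Proposition \ref{bases}, the degrees occurring in $F_2/\bC$ are at least $2$, and those in $F_3/F_2$ are at least $3$. So an element of degree $4$ of the algebra $\bC[F_3]$ is the sum of an element of $F_3$ and of products of elements of $F_2$. These products are even. Therefore every odd element of degree $4$ of $\bC[F_3]$ lies in $F_3$.

By Lemma \ref{jets}, there is an even function $g\in F_3$ of degree $3$ with $\theta^3g=z_5^3+[4]$. Let $p$ be the vertex. The section $\theta^3g$ is invertible at a general point of $C_p$. At this point $\theta_1,\dots,\theta_4$ generate $\fb$, which defines a curve in the fourfold $\Theta_f$. So one of them, say $\theta_1$, is nonzero in the local ring. Then $\partial_1g$ is odd of degree $4$, and its class $-3\theta_1\cdot\theta^3g$ in $F_4/F_3$ is nonzero. Hence $\bC[F_3]\neq\mathcal A$, and $3\Theta$ is not very ample.
\end{proof}

\section{Proof of the Main Theorem}\label{global}
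We return to a smooth cubic fourfold $X$. From now on $\Theta$, $\Sigma$, $E_k$ and $G_k$ refer to $\ocJ\to B$.

\begin{prop}\label{regular}
For $a\ge2$, the bundle $E_a(3a)$ is $0$-regular, and hence globally generated.
\end{prop}
\begin{proof}
The bundles $\Omega_B(2)$ and $T_B(-1)$ are $0$-regular, and so are the direct summands of their tensor products. For $a=2,3$ the statement thus follows from Corollary \ref{bundles}. By induction, it remains to show that
\begin{equation}\label{van}
H^i(B,G_a(b))=0\qquad\text{for }i>0,\ a\ge4,\ b\ge3a-5.
\end{equation}

The case $a=2$ and Corollary \ref{free} show that $\Theta+3L$ is nef. We have $q(\Theta+3L)=4$ and $q(\Theta,\Theta+3L)=1$. By the Fujiki relation, $\Theta+3L$ is big on $\Theta$.

Let $\Theta'$ be the blow-up of $\Theta$ along $\Sigma$. Its exceptional divisor $\mathcal Y$ is the universal hyperplane section of $X$, which is smooth. So $\Theta'$ is smooth along $\mathcal Y$, and $K_{\Theta'}=\Theta+\mathcal Y$. The pull-back of $T$ to $B$ is isomorphic to $X$. Hence $V(\fb)\setminus\Sigma$ is smooth of codimension $4$ in $\Theta$ and locally defined by four equations, so $\Theta$ is smooth along it. Outside $V(\fb)$ some vector field is transverse to $\Theta$, and $\ocJ$ is locally the product of $\Theta$ and a disc. Therefore $\Theta$ and $\Theta'$ have canonical singularities.

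The sections $\theta_i\theta_j$ and $x_{ij}$ generate $I^2\cO_\Theta(2)$. They span the subbundles $(\Sym^2\Omega_B)(4)$ and $(\Sym^2T_B)(-2)$ of $G_2(4)$, which are globally generated. So $\Theta+2L-\mathcal Y$ is nef on $\Theta'$. Now write
$$a\Theta+bL-\mathcal Y=K_{\Theta'}+2(\Theta+2L-\mathcal Y)+(a-3)(\Theta+3L)+(b-3a+5)L.$$
By Kawamata--Viehweg vanishing, this divisor has no higher cohomology. By \eqref{zero}, the restriction of $a\Theta+bL$ to $\mathcal Y$ has the cohomology of $\cO_B(b-3a)$. This vanishes in positive degrees, since $b-3a\ge-5$. We obtain \eqref{van}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (iv) is Corollary \ref{bundles}.

By \eqref{zero}, the divisor $a\Theta+bL$ restricts to $\cO_B(b-3a)$ on $\Sigma$. So the conditions on $b$ are necessary. On a smooth fiber, $\Theta$ is not free and $2\Theta$ is not very ample. If $X$ has an Eckardt point, Theorem \ref{fiber} shows that $3\Theta$ is not very ample on the corresponding fiber. So the conditions on $a$ are necessary as well.

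Conversely, let $a\ge2$ and $b\ge3a$. Corollary \ref{free} and Proposition \ref{regular} show that $a\Theta+bL$ is free. If $a$ is as in (ii) or (iii), Theorem \ref{fiber} embeds $\ocJ$ in the bundle of one-dimensional quotients of $E_a(b)$. For $b>3a$, the bundle $E_a(b-1)$ is globally generated. The tautological line bundle is then very ample, and it restricts to $a\Theta+bL$.
\end{proof}

\begin{thebibliography}{LLSvS}
\bibitem[Al]{Al} V. Alexeev, \emph{Log canonical singularities and complete moduli of stable pairs}, arXiv:alg-geom/9608013.
\bibitem[AN]{AN} V. Alexeev and I. Nakamura, \emph{On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. 51 (1999).
\bibitem[AKP]{AKP} M. Artebani, R. Kloosterman and M. Pacini, \emph{A new model for the theta divisor of the cubic threefold}, arXiv:math/0403245.
\bibitem[Be]{Be} A. Beauville, \emph{Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\bP^4$}, Lecture Notes in Math. 947 (1982).
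\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Bo]{Bo} A. Bottini, \emph{O'Grady's tenfolds from stable bundles on hyper-K\"ahler fourfolds}, arXiv:2411.18528.
\bibitem[BHO]{BHO} M. Bremner, J. Hu and L. Oeding, \emph{The $3\times3\times3$ hyperdeterminant as a polynomial in the fundamental invariants for $SL_3(\bC)\times SL_3(\bC)\times SL_3(\bC)$}, Math. Comput. Sci. 8 (2014).
\bibitem[CG]{CG} H. Clemens and P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).
\bibitem[DM]{DM} Y. Dutta and L. Marquand, \emph{Relative compactified Prym and Picard fibrations associated to very good cubic fourfolds}, arXiv:2502.21301.
\bibitem[Es]{Es} E. Esteves, \emph{Very ampleness for theta on the compactified Jacobian}, Math. Z. 226 (1997).
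\bibitem[FN]{FN} A. Fujiki and S. Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. RIMS 7 (1971/72).
\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).
\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Id\'eaux r\'esultants}, Adv. Math. 37 (1980).
\bibitem[Ka]{Ka} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).
\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993).
\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.
\bibitem[LSV]{LSV} R. Laza, G. Sacc\`a and C. Voisin, \emph{A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold}, Acta Math. 218 (2017).
\bibitem[LLSvS]{LLSvS} C. Lehn, M. Lehn, C. Sorger and D. van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. 731 (2017).
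\bibitem[Ma1]{Ma1} D. Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).
\bibitem[Ma2]{Ma2} D. Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. 127 (2005).
\bibitem[Mu]{Mu} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997 (1983).
\bibitem[NS]{NS} A. Nakayashiki and F. Smirnov, \emph{Cohomologies of affine hyperelliptic Jacobi varieties and integrable systems}, Comm. Math. Phys. 217 (2001).
\bibitem[Nik]{Nik} \emph{Nikulin type symplectic involutions of OG10 type manifolds}, arXiv:2612.31503.
\bibitem[Ri]{Ri} \'A. D. R\'ios Ortiz, \emph{Riemann--Roch polynomials of the known hyperk\"ahler manifolds}, arXiv:2006.09307.
\bibitem[Sa]{Sa} G. Sacc\`a, \emph{Birational geometry of the intermediate Jacobian fibration of a cubic fourfold}, with an appendix by C. Voisin, Geom. Topol. 27 (2023).
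\end{thebibliography}
\end{document}
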